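\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\dF{\mathfrak{d}_F}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\f{{\bf f}}
\def\g{{\bf g}}
\def\OF{\mathcal{O}_F}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\norm{{\rm N}}
\def\trace{{\rm Tr}}

\title{A Short Proof of Non-vanishing of Rankin-Selberg Convolutions for Hilbert Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a primitive ad\`elic Hilbert modular form of fixed level and weight $k=(k_1,\dots,k_n)$ with all $k_j>2$, and let $K=k_1\cdots k_n$ be large. We give a short proof of the theorem of Hamieh and Tanabe that $L(\frac12,\f\otimes\g)\neq0$ for $\gg K/(\log K)^c$ primitive forms $\f$ of weight $k$ and level one. The proof gives $c=6$ over every totally real field and needs no hypothesis on Landau-Siegel zeros.
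\end{abstract}

\maketitle

\section{Introduction}

In a family of $L$-functions with root number $+1$, one expects very few central values to vanish. The usual way to produce non-zero values is to compare a first and a second moment. For classical modular forms this was done by Duke \cite{duke} in the level aspect and by Lau and Tsang \cite{lau-tsang} in the weight aspect. Here we consider Rankin-Selberg convolutions of two Hilbert modular forms of the same large weight $k=(k_1,\dots,k_n)$, a family whose size is of order $K=k_1\cdots k_n$. Liu and Masri \cite{liu-masri} obtained a lower bound of order $K^{1-\epsilon}$ for the number of non-zero central values in the weight aspect. Hamieh and Tanabe \cite[Theorem~1.1]{HT} improved this to $K/(\log K)^c$ for some $c>1$, provided that the Dedekind zeta function of the base field has no Landau-Siegel zero. Our aim is to give a simpler proof of their theorem, in the following slightly stronger form.

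\begin{thm}\label{thm:main}
Let $F$ be a totally real field of degree $n$, and let $\n$ be a non-zero integral ideal. Let $k=(k_1,\dots,k_n)$ be a tuple of even integers greater than $2$, and let $\g$ belong to the set $\Pi_k(\n)$ of primitive forms of weight $k$ and level $\n$. Then
\[\#\left\{\f\in\Pi_k(\OF)\,:\,L\left(\tfrac12,\f\otimes\g\right)\neq0\right\}\gg_{F,\n}\frac{K}{(\log K)^6},\qquad\text{as }\;K=k_1\cdots k_n\to\infty.\]
\end{thm}

The proof in \cite{HT} has three parts, each with its own tools. The first moment uses the Petersson formula, Weil's bound, estimates for Bessel functions, sums over units and the additive large sieve. The second moment uses Eisenstein series, following Blomer \cite{blomer}, and bounds for $L$-functions at the edge of the critical strip. The harmonic weights are removed by means of the zero-free region for symmetric square $L$-functions \cite{HL,Banks}.

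We keep the two moments, but we derive all three parts from one elementary fact: cusps of height greater than $t$ are $t$-separated on a circle. By Parseval's identity, this yields a mean square bound for Fourier coefficients, and it shows that a Poincar\'e series is close to its leading term (Lemma~\ref{lem:key}). The second statement gives the first moment. The first gives the second moment and, when applied to products of two primes, also removes the harmonic weights. None of the tools listed above is needed. Apart from the basic theory of Hilbert modular forms and of $\zeta_F$ (including the prime ideal theorem), we quote only the Rankin-Selberg functional equation and the Ramanujan bound, both of which are also used in \cite{HT}.

Several of the ideas have earlier sources. Bounding Fourier coefficients in mean square by counting how often a strip covers the quotient is classical; see Iwaniec \cite[Lemma~2.10 and Theorem~3.2]{iwaniec}. Duke \cite{duke-one} uses this argument with duality to obtain a large sieve inequality. Kowalski, Saha and Tsimerman \cite{KST} proved without Kloosterman sums that a fixed Fourier coefficient of a Poincar\'e series tends to a Kronecker symbol, and Kumari \cite{kumari} extended this to Hilbert modular forms. We need a quantitative statement for all coefficients at once, and we prove it differently. Removing harmonic weights by averaging the coefficients at squares over the family is an idea of Kowalski and Michel \cite{KM}. We combine it with Iwaniec's device of squaring a sum of squares of Hecke eigenvalues \cite[Chapter~8]{iwaniec}, so that no symmetric square $L$-function appears.

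The argument works because the central values are sums of length about $K$, the size of the family. It does not cover the case of a fixed form $\g$, where the length is about $K^2$. In that case, for $F=\Q$ and with an additional average over the weight, Wang and Wang \cite{WW} recently obtained a positive proportion of non-vanishing.

\section{Notations and Preliminaries}\label{sec:background}

Let $\OF$, $\dF$, $d_F$ and $\A$ be the ring of integers, different, discriminant and ad\`ele ring of $F$. The letter $\m$ denotes a non-zero integral ideal, and $\p,\q$ denote prime ideals. We write $(y)$ for the fractional ideal of an id\`ele $y$, and $\psi$ for the standard character of $F\backslash\A$, with $\psi_\infty(x)=e^{2\pi i\trace(x)}$. For an $n$-tuple $y$ we put $y^{k/2}=\prod_jy_j^{k_j/2}$. Implied constants depend at most on $F$ and $\n$, and $K$ is large in terms of $F$ and $\n$. All forms have trivial central character. For the standard facts recalled below, see \cite{garrett} and \cite[Section~2]{shimura}.

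Let $G={\rm PGL}_2$, let $B$ be its upper triangular subgroup, and let $\cK={\rm PSO}(2)^n\times\prod_\p G(\mathcal{O}_{\p})$. We use the Iwasawa coordinates and Haar measure
\[h=\begin{pmatrix}y&x\\0&1\end{pmatrix}\kappa,\qquad dh=|y|^{-1}\,dx\,d^\times y\,d\kappa\qquad(x\in\A,\ y\in\A^\times,\ \kappa\in\cK)\]
on $G(\A)$. Here $F\backslash\A$, $\cK$ and $\prod_\p\mathcal{O}_\p^\times$ have volume one, and $d^\times y_j=dy_j/|y_j|$ at the real places. The \emph{height} of $h$ is
\begin{equation}\label{eqn:height}
H(h)=|y|=|\det h|\prod_v\|(0,1)h_v\|_v^{-2},
\end{equation}
where $\|\cdot\|_v$ is the Euclidean norm at real places and the maximum norm at finite places. Put $X=G(F)\backslash G(\A)$ and $Y=B(F)\backslash G(\A)$, so that $H$ is a function on $Y$. Sums over $\gamma$ always run over $B(F)\backslash G(F)$. By \emph{unfolding} we mean the identity
\[\int_X\sum_\gamma\Phi(\gamma h)\,dh=\int_Y\Phi(h)\,dh,\]
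valid when $\Phi$ is non-negative or integrable on $Y$.

Let $\chi_k$ be the character of $\cK$ which is trivial at the finite places and sends $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ at the $j$th real place to $e^{ik_j\theta}$. A function $\phi$ on $G(\A)$ is \emph{holomorphic of weight $k$} if $\phi(h\kappa)=\chi_k(\kappa)\phi(h)$ and, for every $h$, the function $x+iy\mapsto y^{-k/2}\phi\left(h\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)\right)$ is holomorphic on the product of $n$ upper half-planes. This property is preserved by left translation. The space $S_k(\OF)$ of cusp forms of level one consists of the holomorphic functions of weight $k$ in $L^2(X)$, since square-integrability forces the constant terms to vanish. We write $\|\phi\|$ for the norm in $L^2(X)$.

Every $\phi\in S_k(\OF)$ has a Fourier expansion $\phi=\sum_\m C_\phi(\m)W_\m$, where
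\begin{equation}\label{eqn:W}
W_\m(h)=\frac{c_k\,\chi_k(\kappa)}{\sqrt{\norm\m}}\sum_{\substack{\alpha\in F^\times,\ (\alpha y)\dF=\m\\ \alpha y_\infty\text{ totally positive}}}(\alpha y_\infty)^{k/2}e^{-2\pi\trace(\alpha y_\infty)}\psi(\alpha x),\qquad c_k^2=d_F\prod_{j=1}^n\frac{(4\pi)^{k_j-1}}{\Gamma(k_j-1)}.
\end{equation}
Each $W_\m$ is a function on $Y$, holomorphic of weight $k$. The constant $c_k>0$ is chosen to make it a unit vector in $L^2(Y)$, as we shall see in \eqref{eqn:parseval}.

We scale each $\f\in\Pi_k(\OF)$ so that $C_\f(\OF)=1$, and we define its \emph{harmonic weight} by $\omega_\f=\|\f\|^{-2}$. The finite set $\Pi_k(\OF)$ is an orthogonal basis of $S_k(\OF)$. The $C_\f(\m)$ are the normalized Hecke eigenvalues of $\f$. They are real and satisfy
\begin{equation}\label{eqn:hecke}
C_\f(\p)C_\f(\q)=C_\f(\p\q)+\mathbf{1}_{\p=\q}.
\end{equation}
By Blasius \cite{blasius}, the normalized Hecke eigenvalues of a primitive form $\g$ of any level satisfy
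\begin{equation}\label{eqn:ramanujan}
|C_\g(\m)|\leq\tau(\m),
\end{equation}
where $\tau(\m)$ is the number of ideals dividing $\m$.

Let $\zeta_F^\n$ be $\zeta_F$ without its Euler factors at the primes dividing $\n$, and let $r>0$ be its residue at $1$. For $\f\in\Pi_k(\OF)$, $\g\in\Pi_k(\n)$ and $\Re(s)>1$, set
\[L(s,\f\otimes\g)=\zeta_F^\n(2s)\sum_\m\frac{C_\f(\m)C_\g(\m)}{(\norm\m)^s},\qquad L_\infty(s)=\left(\frac{\norm(\dF^2\n)}{(2\pi)^{2n}}\right)^s\prod_{j=1}^n\Gamma(s)\Gamma(s+k_j-1).\]

\begin{prop}[Rankin-Selberg theory; {\cite[\S19]{jacquet}, \cite[Section~4]{shimura}}]\label{prop:fe}
If $\f\neq\g$, then $\Lambda(s)=L_\infty(s)L(s,\f\otimes\g)$ extends to an entire function, is bounded in vertical strips, and satisfies $\Lambda(s)=\Lambda(1-s)$.
\end{prop}

\section{Proof of the main theorem}

Theorem~\ref{thm:main} follows from two propositions. The first contains the moment estimates. The form $\f=\g$, which occurs only for $\n=\OF$ and whose $L$-function has poles, is allowed to be an exception.

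\begin{prop}\label{prop:main}
Let $\g\in\Pi_k(\n)$. There are numbers $A_\f$, with $A_\f=L(\frac12,\f\otimes\g)$ whenever $\f\neq\g$, such that
\[\sum_{\f\in\Pi_k(\OF)}\omega_\f A_\f=r\log K+O(1)\qquad\text{and}\qquad\sum_{\f\in\Pi_k(\OF)}\omega_\f|A_\f|^2\ll(\log K)^6.\]
\end{prop}

\begin{prop}\label{prop:weights}
Every subset $\cS$ of $\Pi_k(\OF)$ satisfies
\[\sum_{\f\in\cS}\omega_\f\ll\frac{(\log K)^2}{K}\left(\#\cS+\sqrt K\right).\]
\end{prop}

The first moment is evaluated in Section~\ref{sec:first}. The second moment and Proposition~\ref{prop:weights} are treated in Section~\ref{sec:second}.

\begin{remark}
In \cite{HT} the product $K$ is written $k$, and $k\to\infty$ means that $\max k_j\to\infty$ while $\min k_j>M$ for a fixed constant $M$. Theorem~\ref{thm:main} allows $M=2$ and assumes nothing about the relative sizes of the $k_j$. The condition $k_j>2$ is also required in \cite[Section~5]{HT}, where the lines of integration satisfy $1<\sigma_j<k_j-1$.
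\end{remark}

To deduce the theorem, let $\cS=\{\f\in\Pi_k(\OF):A_\f\neq0\}$. By the Cauchy-Schwarz inequality and the two propositions,
\[(\log K)^2\ll\Big|\sum_{\f\in\cS}\omega_\f A_\f\Big|^2\ll(\log K)^6\sum_{\f\in\cS}\omega_\f\ll\frac{(\log K)^8}{K}\left(\#\cS+\sqrt K\right).\]
Thus $\#\cS\gg K/(\log K)^6$. Every $\f\in\cS$ other than $\g$ has $L(\frac12,\f\otimes\g)\neq0$, and Theorem~\ref{thm:main} follows.

\section{First Moment}\label{sec:first}

Put $w(t)=\min(1,t^2)$. For a sequence $a=(a(\m))_\m$, define
\[\|a\|_*^2=\sum_\m|a(\m)|^2\,w(K/\norm\m).\]
Let $\delta$ be the sequence equal to $1$ at $\OF$ and to $0$ elsewhere. All our averages are controlled by the next lemma, which is proved in Section~\ref{sec:lem}.

\begin{lemma}\label{lem:key}
Let $P=\sum_{\f\in\Pi_k(\OF)}\omega_\f\,\f$. Then
\begin{enumerate}
\item $\|C_\phi\|_*\ll\|\phi\|$ for all $\phi\in S_k(\OF)$;
\item $\|C_P-\delta\|_*\ll K^{-1/2}$.
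\end{enumerate}
\end{lemma}

We take $A_\f$ from the usual approximate functional equation (cf.\ \cite[Section~5.2]{IK}). Set
\[V(x)=\frac1{2\pi i}\int_{(2)}\zeta_F^\n(1+2u)\frac{L_\infty(\frac12+u)}{L_\infty(\frac12)}x^{-u}\frac{du}u,\qquad b(\m)=\frac{2C_\g(\m)V(\norm\m)}{\sqrt{\norm\m}},\qquad A_\f=\sum_\m b(\m)C_\f(\m).\]
For $\f\neq\g$, Proposition~\ref{prop:fe} and a shift of contour to $\Re(u)=-2$ give $\Lambda(\frac12)=\frac2{2\pi i}\int_{(2)}\Lambda(\frac12+u)\frac{du}u$. Expanding the Dirichlet series, we find that $A_\f=L(\frac12,\f\otimes\g)$.

\begin{lemma}\label{lem:b}
We have $b(\OF)=r\log K+O(1)$ and $\displaystyle\sum_\m\frac{|b(\m)|^2}{w(K/\norm\m)}\ll(\log K)^6$.
\end{lemma}

\begin{proof}
For $-\frac14\leq\Re(u)\leq2$, we have $|\Gamma(k_j-\frac12+u)|\leq\Gamma(k_j-\frac12+\Re(u))\ll k_j^{\Re(u)}\Gamma(k_j-\frac12)$. Hence
\[L_\infty(\tfrac12+u)/L_\infty(\tfrac12)\ll K^{\Re(u)}|\Gamma(\tfrac12+u)|^n.\]
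The last factor decays exponentially in $|\Im(u)|$, while $\zeta_F^\n(1+2u)$ grows at most polynomially. It follows at once that $V(x)\ll(K/x)^2$. For $1\leq x\leq K$, we move the contour to $\Re(u)=-\frac14$, past the double pole at $0$. Since $(L_\infty'/L_\infty)(\frac12)=\log K+O(1)$, this gives
\[V(x)=\frac r2\log\frac Kx+O(1).\]
The case $x=1$ is the first assertion. Together, the two estimates show that $V(x)\ll w(K/x)\log K$ for all $x\geq1$.

Now put $\sigma=1/\log K$. Using \eqref{eqn:ramanujan} and $w(t)\leq t^\sigma$, we obtain
\[\sum_\m\frac{|b(\m)|^2}{w(K/\norm\m)}\ll(\log K)^2K^\sigma\sum_\m\frac{\tau(\m)^2}{(\norm\m)^{1+\sigma}}\ll(\log K)^2\zeta_F(1+\sigma)^4\ll(\log K)^6.\qedhere\]
\end{proof}

By the Cauchy-Schwarz inequality, Lemma~\ref{lem:b} and Lemma~\ref{lem:key}(2),
\[\sum_{\f\in\Pi_k(\OF)}\omega_\f A_\f=\sum_\m b(\m)C_P(\m)=b(\OF)+O\left((\log K)^3\|C_P-\delta\|_*\right)=r\log K+O(1).\]
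This is the first part of Proposition~\ref{prop:main}.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lem}

We integrate over $Y$ against the weight $\rho(h)=w(H(h))$. The first lemma below compares such integrals with integrals over $X$, and the second compares them with $\|\cdot\|_*$.

\begin{lemma}\label{lem:cusps}
For every $h\in G(\A)$,
\[\sum_\gamma\rho(\gamma h)\leq2\pi\qquad\text{and}\qquad\sum_{\gamma\neq1}\rho(\gamma h)\leq2\pi\min\left(1,H(h)^{-1}\right).\]
\end{lemma}

\begin{proof}
Represent two distinct cosets $\gamma,\gamma'$ by matrices with bottom rows $\xi,\xi'\in F^2$. Then $\det(\xi,\xi')\in F^\times$, so \eqref{eqn:height} and the product formula give
\[\sqrt{H(\gamma h)H(\gamma'h)}=\prod_v\frac{|\det(\xi h_v,\xi'h_v)|_v}{\|\xi h_v\|_v\,\|\xi'h_v\|_v}.\]
Every factor is at most $1$. At a fixed real place $v$, the factor is the sine of the angle between the lines $\R\xi h_v$ and $\R\xi'h_v$. The cosets with $H(\gamma h)>t$ therefore give points of the circle $\R/\pi\Z$ at mutual distance greater than $t$. For $0<t\leq1$ there are at most $\pi/t$ of them. Consequently, for $0<T\leq1$,
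\[\sum_\gamma\min(T,H(\gamma h))^2=\int_0^T2t\cdot\#\{\gamma:H(\gamma h)>t\}\,dt\leq2\pi T.\]
The first bound is the case $T=1$. For the second, take $T=\min(1,H(h)^{-1})$. When $\gamma\neq1$ we have just seen that $H(\gamma h)H(h)\leq1$, and so $\rho(\gamma h)=\min(T,H(\gamma h))^2$.
\end{proof}

\begin{lemma}\label{lem:parseval}
Let $W=W_{\OF}$. For any locally uniformly convergent series $\sum_\m a(\m)W_\m$,
\[\|a\|_*^2\ll\int_Y\Big|\sum_\m a(\m)W_\m\Big|^2\rho\,dh.\]
Moreover, $\int_Y|W|^2\,dh=1$, and $\int_Y|W|^2H^{-s}\,dh\ll K^{-s}$ for $s=1,2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image, under $(y_1,\dots,y_n)\mapsto d_Fy_1\cdots y_n$, of the probability measure
\[\prod_{j=1}^n\frac{(4\pi y_j)^{k_j-1}e^{-4\pi y_j}}{\Gamma(k_j-1)}\frac{dy_j}{y_j}\]
on $(0,\infty)^n$. Since $k_j\geq4$, we have
\begin{equation}\label{eqn:mu}
\int t^{-s}\,d\mu(t)=d_F^{-s}\prod_{j=1}^n\frac{(4\pi)^s\,\Gamma(k_j-1-s)}{\Gamma(k_j-1)}\ll K^{-s}\qquad(s=1,2).
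\end{equation}
We claim that, for every measurable $\Phi\geq0$,
\begin{equation}\label{eqn:parseval}
\int_Y\Big|\sum_\m a(\m)W_\m\Big|^2\Phi(H)\,dh=\sum_\m|a(\m)|^2\int\Phi(t/\norm\m)\,d\mu(t).
\end{equation}
Indeed, insert \eqref{eqn:W} and apply Parseval's identity in $x\in F\backslash\A$. Then combine the sum over $\alpha\in F^\times$ with the integral over $y\in F^\times\backslash\A^\times$. The coefficient of $|a(\m)|^2$ becomes
\[\frac{c_k^2}{\norm\m}\int y_\infty^ke^{-4\pi\trace(y_\infty)}\Phi(|y|)\,\frac{d^\times y}{|y|},\]
taken over the id\`eles with $(y)\dF=\m$ and $y_\infty$ totally positive. Their finite parts form a set of volume one, and $|y|=d_Fy_1\cdots y_n/\norm\m$. This proves \eqref{eqn:parseval}.

The assertions about $W$ follow on taking $a=\delta$. For the remaining one, take $\Phi=w$. By Jensen's inequality, the bound $1/w(t)\leq1+t^{-2}$, and \eqref{eqn:mu},
\[\int w(t/\norm\m)\,d\mu(t)\geq\left(1+(\norm\m)^2\int t^{-2}\,d\mu(t)\right)^{-1}\gg w(K/\norm\m).\qedhere\]
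\end{proof}

Part (1) of Lemma~\ref{lem:key} now follows by unfolding:
\[\|C_\phi\|_*^2\ll\int_Y|\phi|^2\rho\,dh=\int_X|\phi(h)|^2\sum_\gamma\rho(\gamma h)\,dh\leq2\pi\|\phi\|^2.\]

For part (2), we first check that $P$ is the Poincar\'e series $\sum_\gamma W(\gamma h)$. Put $U=|W|^2/\rho$. As $1/\rho\leq1+H^{-2}$, Lemma~\ref{lem:parseval} shows that $U$ is integrable on $Y$. For any set $I$ of cosets, the Cauchy-Schwarz inequality and Lemma~\ref{lem:cusps} give
\begin{equation}\label{eqn:cs}
\Big(\sum_{\gamma\in I}|W(\gamma h)|\Big)^2\leq2\pi\sum_{\gamma\in I}U(\gamma h).
\end{equation}
By unfolding, $\sum_\gamma|W(\gamma h)|$ lies in $L^2(X)$. So the Poincar\'e series converges locally in $L^2$, and hence locally uniformly, because its terms are holomorphic of weight $k$. Its sum therefore belongs to $S_k(\OF)$. Unfolding and integrating first in $x$, we see that the inner product of any $\f\in\Pi_k(\OF)$ with this sum is $\int_Y\f\,\overline W\,dh=C_\f(\OF)=1$. The sum is thus $\sum_\f\omega_\f\,\f=P$.

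It follows that
\[\sum_\m(C_P(\m)-\delta(\m))W_\m(h)=P(h)-W(h)=\sum_{\gamma\neq1}W(\gamma h).\]
We apply Lemma~\ref{lem:parseval} and \eqref{eqn:cs}, and then use unfolding twice to exchange the roles of $\rho$ and $U$:
\begin{align*}
\|C_P-\delta\|_*^2\ll\int_Y\rho(h)\sum_{\gamma\neq1}U(\gamma h)\,dh&=\int_X\sum_{\gamma\neq\gamma'}\rho(\gamma'h)U(\gamma h)\,dh\\
&=\int_YU(h)\sum_{\gamma'\neq1}\rho(\gamma'h)\,dh.
\end{align*}
By Lemmas~\ref{lem:cusps} and~\ref{lem:parseval}, the last integral is at most
\[2\pi\int_Y|W|^2\,\frac{\min(1,H^{-1})}{\min(1,H^2)}\,dh\leq2\pi\int_Y|W|^2\left(H^{-1}+H^{-2}\right)dh\ll\frac1K.\]
This completes the proof of Lemma~\ref{lem:key}.

\section{Second Moment and Harmonic Weights}\label{sec:second}

The dual form of Lemma~\ref{lem:key}(1) is the large sieve inequality
\begin{equation}\label{eqn:sieve}
\sum_{\f\in\Pi_k(\OF)}\omega_\f\Big|\sum_\m a(\m)C_\f(\m)\Big|^2\ll\sum_\m\frac{|a(\m)|^2}{w(K/\norm\m)},
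\end{equation}
valid whenever the right-hand side is finite. To see this, denote the inner sum on the left by $B_\f$, and put $\phi=\sum_\f\omega_\f\overline{B_\f}\,\f$. Then
\[\|\phi\|^2=\sum_\f\omega_\f|B_\f|^2=\sum_\m a(\m)C_\phi(\m)\ll\|\phi\|\Big(\sum_\m\frac{|a(\m)|^2}{w(K/\norm\m)}\Big)^{1/2},\]
which gives \eqref{eqn:sieve}. Taking $a=b$ and using Lemma~\ref{lem:b}, we obtain the second part of Proposition~\ref{prop:main}.

It remains to prove Proposition~\ref{prop:weights}. Let $\p$ and $\q$ run over the prime ideals of norm at most $\sqrt K$, and let $R$ be the number of these. By the prime ideal theorem, $R\asymp\sqrt K/\log K$. Put $D_\f=\sum_\p C_\f(\p^2)$. Since $\norm(\p^2)\leq K$, the inequality \eqref{eqn:sieve} gives
\begin{equation}\label{eqn:D}
\sum_{\f\in\Pi_k(\OF)}\omega_\f D_\f^2\ll R.
\end{equation}
Every product $\p\q$ has norm at most $K$ and arises from at most two ordered pairs. Hence, by \eqref{eqn:hecke},
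\[(R+D_\f)^2=\Big(\sum_\p C_\f(\p)^2\Big)^2=\sum_{\p,\q}\left(C_\f(\p\q)+\mathbf{1}_{\p=\q}\right)^2\leq4\|C_\f\|_*^2+2R.\]
Therefore
\[R^2\leq2(R+D_\f)^2+2D_\f^2\leq8\|C_\f\|_*^2+4R+2D_\f^2.\]
We may assume $R\geq8$, and Lemma~\ref{lem:key}(1) gives $\omega_\f\|C_\f\|_*^2\ll1$. It follows that
\[R^2\omega_\f\ll1+\omega_\f D_\f^2.\]
Summing over $\f\in\cS$ and using \eqref{eqn:D}, we conclude that
\[\sum_{\f\in\cS}\omega_\f\ll\frac{\#\cS+R}{R^2}\ll\frac{(\log K)^2}{K}\left(\#\cS+\sqrt K\right).\]
This proves Proposition~\ref{prop:weights}, and with it Theorem~\ref{thm:main}.

\end{document}
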